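\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\el}{{\rm el}}
\newcommand{\vi}{{\rm vi}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Poynting-Thomson model: the linear flow rule]{Finite-strain Poynting-Thomson model:\\ recovery of the linear flow rule}
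\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74D10, 49J45}
\keywords{Poynting-Thomson model, incremental minimization, linearization, polyconvexity.}

\begin{document}

\begin{abstract}
We study the small-load limit of the finite-strain Poynting-Thomson model without higher-order gradients. Chiesa, Kru\v z\'ik, and Stefanelli showed that limit points satisfy an energy inequality and a semistability condition, which do not determine them. We replace their auxiliary constraints on the viscous deformation by a growth condition, and prove that all trajectories generated by incremental minimization converge strongly in $H^1$, uniformly in time, to the unique solution of the linear system. We also show that this is false under the original assumptions, in every dimension $d\ge3$. For regular data it holds with or without the constraints, at the optimal rate, and the trajectories are unique and solve the nonlinear equations.
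\end{abstract}

\maketitle

\section{Introduction}

A viscoelastic solid responds to a load at once and then keeps creeping. The simplest rheology showing both effects is the \emph{Poynting-Thomson} one, where a spring is placed in series with a Kelvin-Voigt element. At small strains it leads to a well-posed linear system. At finite strains it is strongly nonlinear, and one would like to know that the two descriptions agree when the loads are small.

This question was addressed by Chiesa, Kru\v z\'ik, and Stefanelli \cite{CKS}. They write the deformation as the composition of a viscous and an elastic map, construct trajectories by incremental minimization, and let the size $\eps$ of the loads tend to zero. Their linearization result \cite[Theorem 4.2]{CKS} gives weak convergence, along subsequences, to a limit satisfying an energy inequality and the elastic equilibrium. As they point out, these conditions do not determine the limit, since the viscous flow rule is missing. Their setting includes two auxiliary constraints. The intermediate configuration must be a Jones domain with prescribed constants, and the viscous strain must lie in a compact set $K$.

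In this paper we decide whether the flow rule is recovered. We present
\begin{itemize}
\item a \textbf{full linearization result} without the two constraints (Theorem \ref{thm:lin}). For data in the energy space, every trajectory generated by the scheme converges to the unique solution of the linear system. For well-prepared data the convergence is strong in $H^1$ and uniform in time. The elastic energy may blow up under compression, and no differentiability away from the identity is needed;
\item a \textbf{counterexample} under the assumptions of \cite{CKS} (Theorem \ref{thm:cex}). The constraint $K$ can freeze a boundary layer of vanishing energy, and the limit then violates the flow rule;
\item a \textbf{uniqueness result and an optimal error estimate} for regular data, with or without the constraints (Theorem \ref{thm:reg}). Here the scheme converges to a strong solution of the finite-strain equations.
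\end{itemize}

We now compare with earlier work. Static linearization goes back to \cite{DNP} and rests on the rigidity estimate of \cite{FJM}. The incompressible case is treated in \cite{JS,MP}. In rate-independent plasticity, linearization is proved in \cite{MS} under a compactness constraint on the plastic strain. There, stability and energy balance characterize the linear solution, so the present difficulty does not arise. For Kelvin-Voigt materials the linear equations are derived in \cite{FK} and, with inertia, in \cite{BKK}. These papers allow frame-indifferent viscous stresses, which we do not. On the other hand, they rely on a second-gradient term that makes the strain uniformly small. We are not aware of an earlier derivation of the Poynting-Thomson flow rule for simple materials.

Several of our tools are borrowed. Variations by composition under a multiplicative control of the stress are due to Ball \cite{Ball02}; see also \cite{DL,MoSc}. Flows of solenoidal fields are used as in \cite{MP}. The counterexample uses the classical correspondence between harmonic functions and the Monge-Amp\`ere equation \cite{Jo}, and a sign argument for minors in the spirit of \cite{Sv}. The idea that small regular equilibria are global minimizers is known in statics \cite{Zhang,NS}.

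Two questions are not answered here. First, for fixed $\eps$ and rough data we do not show that limits of the scheme solve the nonlinear equations. Nor do we extend the semistability and the sharp energy inequality of \cite[Theorem 4.1]{CKS} to the unconstrained model; our proofs use neither. Second, we do not know whether a hard constraint can obstruct linearization when $d=2$, or when $K$ is a ball in $SL(d)$.

Section \ref{sec:model} recalls the model and Section \ref{sec:pre} fixes the functional setting. Assumptions and results are stated in Section \ref{sec:main}. The scheme is analysed in Section \ref{sec:discr}, and the three theorems are proved in Sections \ref{sec:lin}, \ref{sec:cex}, and \ref{sec:reg}.

\section{The finite-strain Poynting-Thomson model}\label{sec:model}

Let $\Omega\subset\R^d$, $d\ge2$, be the reference configuration, clamped on $\Gamma_D\subset\partial\Omega$. Let $H^1_D$ and $H^1_\sharp$ be the spaces of maps in $H^1(\Omega;\R^d)$ that vanish on $\Gamma_D$ and that have zero mean, respectively. Set $\mathcal V:=\{v\in H^1_\sharp:\Div v=0\}$.

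In the linear model, the total displacement $u(t)\in H^1_D$ and the viscous displacement $v(t)\in\mathcal V$ solve
\begin{align}
\int_\Omega\C_\el\nabla(u-v):\nabla\phi&=\langle\ell(t),\phi\rangle&&\forall\phi\in H^1_D,\label{lin1}\\
\int_\Omega\big(\D\nabla\dot v+\C_\vi\nabla v-\C_\el\nabla(u-v)\big):\nabla\phi&=0&&\forall\phi\in\mathcal V,\label{lin2}
\end{align}
where $\ell$ is the load. The viscous strain is constrained to be a gradient. For this reason the \emph{flow rule} \eqref{lin2} is a Stokes-type system, rather than a pointwise relation as in \cite[(2.2)]{CKS}.

Under the assumptions of Section \ref{sec:main}, Korn's inequality shows that \eqref{lin1} determines $u$ as a bounded linear function of $(v,\ell)$. Then \eqref{lin2} is a linear ordinary differential equation in $\mathcal V$. Hence, for each $v(0)\in\mathcal V$ there is a unique solution $(u,v)\in W^{1,1}(0,T;H^1_D)\times C^1([0,T];\mathcal V)$.

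At finite strains the deformation is a composition $y=y_\el\circ y_\vi$. We write $z:=y_\vi$ and use $(y,z)$ as the state. The viscous and the elastic strain are
\[
F:=\nabla z\in SL(d),\qquad E:=\nabla y\,F^{-1}.
\]
The stored energy density is $\mathsf W(\nabla y,F)$, where $\mathsf W(P,F):=W_\el(PF^{-1})+W_\vi(F)$. The dissipation density is $\psi(\dot FF^{-1})$, where $\psi(A):=\frac12\D A:A$. Under the load $\eps\ell$, and with a pressure $\pi$, the equations formally read
\begin{align}
\int_\Omega\partial_P\mathsf W(\nabla y,F):\nabla\phi&=\eps\langle\ell(t),\phi\rangle&&\forall\phi\in H^1_D,\label{nl1}\\
\int_\Omega\big(\D(\dot FF^{-1})F^{-\top}+\partial_F\mathsf W(\nabla y,F)-\pi\cof F\big):\nabla\phi&=0&&\forall\phi\in H^1(\Omega;\R^d).\label{nl2}
\end{align}
To each state we associate the rescaled quantities
\[
u:=\frac{y-\id}\eps,\qquad v:=\frac{z-\id}\eps,\qquad e:=\frac{E-I}\eps,\qquad\Sigma:=\C_\vi\nabla v-\C_\el e.
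\]
They inherit any index or accent carried by $(y,z)$. The rescaled energies are
\[
\W_\eps(y,z):=\frac1{\eps^2}\int_\Omega\mathsf W(\nabla y,\nabla z),\qquad\E_\eps(t,y,z):=\W_\eps(y,z)-\langle\ell(t),u\rangle.
\]
With $Q_\el(A):=\frac12\C_\el A:A$ and $Q_\vi(A):=\frac12\C_\vi A:A$, their linear counterparts are
\[
\W_0(u,v):=\int_\Omega Q_\el(\nabla(u-v))+Q_\vi(\nabla v),\qquad\E_0(t,u,v):=\W_0(u,v)-\langle\ell(t),u\rangle.
\]
Testing \eqref{lin1} with $\dot u$ and \eqref{lin2} with $\dot v$ gives
\begin{equation}\label{linen}
\E_0(t,u(t),v(t))+2\int_0^t\!\!\int_\Omega\psi(\nabla\dot v)=\E_0(0,u(0),v(0))-\int_0^t\langle\dot\ell,u\rangle.
\end{equation}

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We use the Frobenius norm, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The vector of all minors of $A\in\R^{d\times d}$ is $\mathcal M(A)$, and $\be_1,\dots,\be_d$ is the canonical basis. Constants $c>0$ may change from line to line. They do not depend on $\eps\in(0,1]$ or on the time step. We record two elementary facts:
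\begin{gather}
\dist(I+A,SO(d))\le|A^\sym|+c|A|^2,\label{distsym}\\
|\cof A:B|\le c|B|^2\quad\text{if }\det(A+B)=\det A\text{ and }|A|\le2d.\label{cof}
\end{gather}

The set $\Omega$ is a bounded Lipschitz domain with $\int_\Omega X\,dX=0$, and $\Gamma_D$ is nonempty and relatively open. By \cite[Theorem 3.1]{FJM} and \cite[Section 3]{DNP},
\begin{equation}\label{rig}
\|w\|_{H^1}^2\le c\int_\Omega\dist^2(I+\nabla w,SO(d))\qquad\forall w\in H^1_D.
\end{equation}

We use the classes of test fields
\[
\mathcal T_D:=\{\phi\in C_c^\infty(\R^d;\R^d):\phi=0\text{ on }\Gamma_D\},\qquad
\mathcal T_0:=\{\phi\in C_c^\infty(\R^d;\R^d):\Div\phi=0\text{ near }\overline\Omega\}.
\]
We assume throughout that $\mathcal T_D$ is dense in $H^1_D$. This holds if $\Gamma_D$ has a Lipschitz boundary in $\partial\Omega$ \cite[Appendix]{ADD}.

Every $v\in\mathcal V$ is an $H^1(\Omega)$-limit of fields in $\mathcal T_0$. Indeed, extend $v$ to $\tilde v\in H^1_0(B)$, where $B\supset\overline\Omega$ is a ball. On each of the finitely many components $O_j$ of $B\setminus\overline\Omega$, take $g_j\in C_c^\infty(O_j)$ with the same integral as $\Div\tilde v$. Use Bogovskii's operator to solve $\Div w_j=\Div\tilde v-g_j$ with $w_j\in H^1_0(O_j)$. Then mollify $\tilde v-\sum_jw_j$.

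\subsection{Deformations and admissible states}
As in \cite{CKS}, we fix $p_\el>d$ and $p_\vi>d(d-1)$. We set
\[
\frac1q:=\frac1{p_\el}+\frac1{p_\vi},\qquad\frac1r:=\frac12+\frac1{p_\vi},
\]
so that $r>1$. We require $q\ge2$, which is automatic for $d\ge3$. The set of \emph{admissible states} is
\begin{align*}
\A:=\Big\{(y,z)\in W^{1,q}\times W^{1,p_\vi}(\Omega;\R^d):\ &\det\nabla z=1,\ \ |z(\Omega)|=|\Omega|,\ \ \int_\Omega z=0,\\
&\nabla y(\nabla z)^{-1}\in L^{p_\el},\ \ y=\id\text{ on }\Gamma_D\Big\}.
\end{align*}
Each such $z$ is a measure-preserving homeomorphism onto an open set, and $z^{-1}\in W^{1,p_\vi/(d-1)}$; see \cite[Section 3.2]{CKS} and the references there. Since $F^{-1}\in L^2$, approximating $y$ by smooth maps shows that $y_\el:=y\circ z^{-1}$ has weak gradient $E\circ z^{-1}$. The admissible set of \cite{CKS} consists of the states in $\A$ for which $z(\Omega)$ is an $(\eta_1,\eta_2)$-Jones domain, with $\eta_1,\eta_2$ fixed.

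\section{Main results}\label{sec:main}

\subsection{Assumptions for the existence theory}
\begin{itemize}
\item[(E1)] $W_\el$ and $W_\vi$ are polyconvex: each has the form $\hat W\circ\mathcal M$, with $\hat W$ convex, lower semicontinuous, and valued in $[0,\infty]$. Moreover, $W_\vi=\infty$ outside $SL(d)$.
\item[(E2)] $W_\el(A)\ge c|A|^{p_\el}-1/c$, \ $W_\el(A)\ge c\dist^2(A,SO(d))$, \ and $W_\vi(A)\ge c|A|^{p_\vi}-1/c$.
\item[(E3)] $\D$ is symmetric and positive definite on $\R^{d\times d}$.
\item[(E4)] $\ell\in W^{1,1}(0,T;(H^1_D)^*)$.
\end{itemize}

\subsection{Existence result}
Let $(y^0,z^0)=(y^0_\eps,z^0_\eps)\in\A$ have finite energy, let $T/\tau\in\mathbb N$, and set $t_i:=i\tau$. An \emph{incremental solution} is a sequence $(y^i,z^i)$ in which each term with $i\ge1$ solves
\begin{equation}\label{scheme}
\min_{(y,z)\in\A}\Big\{\E_\eps(t_i,y,z)+\tau\int_\Omega\psi\Big(\frac{(\nabla z-F^{i-1})(F^{i-1})^{-1}}{\eps\tau}\Big)\Big\}.
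\end{equation}
This is the scheme of \cite{CKS}. We set $L^i:=(F^i-F^{i-1})(F^{i-1})^{-1}/(\eps\tau)$. Given a sequence $(w^i)$, we let $\overline w:=w^i$ and $\underline w:=w^{i-1}$ on $(t_{i-1},t_i]$, with $\overline w(0):=w^0$. The piecewise affine interpolant is $\hat w$.

\begin{definition}[Limit trajectory]
A map $(y_\eps,z_\eps):[0,T]\to\A$ is a \emph{limit trajectory} if there are incremental solutions, with steps $\tau\to0$, such that for every $t\in[0,T]$ one has $\overline z(t)\weak z_\eps(t)$ in $W^{1,p_\vi}$ and $y_\eps(t)$ is a weak cluster point of $\overline y(t)$ in $W^{1,q}$.
\end{definition}

The approximable solutions of \cite{CKS} are limit trajectories, for the admissible set used there, that satisfy some further inequalities.

\begin{proposition}[Existence]\label{prop:ex}
Under {\rm(E1)--(E4)}, incremental solutions and limit trajectories exist. Every limit trajectory has finite energy at all times, and $z_\eps\in H^1(0,T;W^{1,r})$.
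\end{proposition}

\subsection{Assumptions for the linearization theory}
\begin{itemize}
\item[(L1)] There are symmetric tensors $\C_\el,\C_\vi$ such that, as $A\to0$, $W_\el(I+A)=Q_\el(A)+o(|A|^2)$ and, for $I+A\in SL(d)$, $W_\vi(I+A)=Q_\vi(A)+o(|A|^2)$.
\item[(L2)] For all $A$ and all $G$ in a neighbourhood of $I$,
\[
W_\el(GA)+W_\el(AG)\le c(1+W_\el(A))\quad\text{and, if }\det G=1,\quad W_\vi(GA)\le c(1+W_\vi(A)).
\]
\end{itemize}
By (E2) and (L1), $Q_\el(A)\ge c|A^\sym|^2$. By \eqref{cof} we may replace $Q_\vi(A)$ by $Q_\vi(\dev A)$, and we do so. Then $Q_\vi\ge0$.

Condition (L2) holds for densities with two-sided power growth, and hence for the elastic densities of \cite{CKS}. (The lower bound on $W_\el$ in their (E1) has to be read up to an additive constant, because $W_\el(I)=0$.) For $W_\vi$, condition (L2) replaces the \emph{hard constraint} \cite[(L4)]{CKS}. That constraint asks that $W_\vi=\infty$ outside a compact neighbourhood $K$ of $I$ in $SL(d)$, and it is incompatible with (L2). We do not need the bound $W_\vi(A)\ge c|A-I|^2$ of \cite{CKS}. An admissible pair is
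\[
W_\el(A)=|A|^{p_\el}-d^{p_\el/2}-p_\el\,d^{p_\el/2-1}\log\det A,\qquad W_\vi(A)=|A|^{p_\vi}-d^{p_\vi/2},
\]
extended by $\infty$ for $\det A\le0$ and for $\det A\ne1$, respectively.

On the initial data we assume
\begin{equation}\label{data}
\sup_\eps\W_\eps(y^0_\eps,z^0_\eps)<\infty,\qquad v^0_\eps\weak v^0\ \text{ in }H^1.
\end{equation}
Then $v^0\in\mathcal V$, by \eqref{cof}. We call the data \emph{well prepared} if, in addition, $v^0_\eps\to v^0$ and $u^0_\eps\weak u^0$ in $H^1$, and $\W_\eps(y^0_\eps,z^0_\eps)\to\W_0(u^0,v^0)$.

\subsection{Linearization results}
In the three theorems, $(u,v)$ denotes the solution of \eqref{lin1}--\eqref{lin2} with $v(0)=v^0$.

\begin{theorem}[Linearization]\label{thm:lin}
Assume {\rm(E1)--(E4)}, {\rm(L1)--(L2)}, and \eqref{data}. For each $\eps$, let $(y_\eps,z_\eps)$ be any limit trajectory. Then the following holds as $\eps\to0$.
\begin{itemize}
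\item[(i)] $u_\eps(t)\weak u(t)$ and $v_\eps(t)\weak v(t)$ in $H^1$ for every $t\in(0,T]$.
\item[(ii)] If the data are well prepared, then $v_\eps\to v$ in $H^1(0,T;W^{1,r})$ and
\[
\sup_{0<t\le T}\big(\|u_\eps(t)-u(t)\|_{H^1}+\|v_\eps(t)-v(t)\|_{H^1}\big)\to0.
\]
\end{itemize}
The interpolants of arbitrary incremental solutions converge in the same way, when $\eps$ and $\tau$ tend to zero in any manner. In case {\rm(ii)}, also $\overline L\to\nabla\dot v$ in $L^2((0,T)\times\Omega)$.
\end{theorem}

The time $t=0$ is excluded only because $u^0$ need not be in equilibrium. The next result shows that (L2) cannot be replaced by the hard constraint.

\begin{theorem}[Failure under a hard constraint]\label{thm:cex}
Let $d\ge3$ and $\Omega=(-\frac12,\frac12)^d$. Let $\Gamma_D$ and $\Gamma$ be the open faces $\{X_3=-\frac12\}$ and $\{X_2=\frac12\}$. Let $\D$ be the identity, and let $W_\el$ be any density satisfying {\rm(E1)}, {\rm(E2)}, and {\rm(L1)}. There exist
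\begin{itemize}
\item an arbitrarily small compact neighbourhood $K$ of $I$ in $SL(d)$ such that the density $W_\vi(A):=\frac12|A-I|^2$ for $A\in K$, $W_\vi(A):=\infty$ otherwise, is polyconvex,
\item well-prepared data with $u^0=v^0=0$, and a bounded boundary traction $\ell$, smooth in time,
\end{itemize}
with the following property. For every limit trajectory and every $t$, the map $v_\eps(t)-v^0_\eps$ is constant on $\Gamma$, whereas $v(t)$ is not constant on $\Gamma$ for all small $t>0$. For these $t$, no subsequence of $v_\eps(t)$ converges weakly to $v(t)$.
\end{theorem}

Since $\Omega$ is convex and $K$ is small, all viscous deformations of finite energy in this example are uniformly bi-Lipschitz. So the Jones constraint holds automatically for suitable $\eta_1,\eta_2$. With $W_\el$ chosen as in \cite{CKS}, the example thus falls under \cite[Theorem 4.2]{CKS}. The conclusion of that theorem therefore cannot be upgraded to \eqref{lin2}.

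For the last result we assume the following.
\begin{itemize}
\item[(R1)] $\partial\Omega$ is smooth, and $\Gamma_D$ is a union of its components. The density $W_\el$ and the restriction of $W_\vi$ to $SL(d)$ are smooth near $I$.
\item[(R2)] For some integer $k>d/2$ one has $\langle\ell(t),\phi\rangle=\int_\Omega S(t):\nabla\phi$ with $S\in W^{1,\infty}(0,T;H^k)$. The initial states have finite energy, $v^0\in H^{k+1}\cap\mathcal V$, and $\|v^0_\eps-v^0\|_{H^{k+1}}\le c\eps$.
\end{itemize}

\begin{theorem}[Regular data]\label{thm:reg}
Assume {\rm(E1)--(E3)}, {\rm(L1)}, and {\rm(R1)--(R2)}. For small $\eps$ and $\tau$, the incremental solution and the limit trajectory are unique. Redefine $y_\eps(0)$ by continuity. Then the following holds.
\begin{itemize}
\item[(i)] The pair $(y_\eps,z_\eps)\in W^{1,\infty}(0,T;H^{k+1})\times C^1([0,T];H^{k+1})$ solves \eqref{nl1}--\eqref{nl2}, with $\pi\in C([0,T];H^k)$. At each time, $y_\eps(t)$ minimizes $\E_\eps(t,\cdot,z_\eps(t))$, and
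\[
\E_\eps(t,y_\eps(t),z_\eps(t))+2\int_0^t\!\!\int_\Omega\psi(\nabla\dot v_\eps F_\eps^{-1})=\E_\eps(0,y_\eps(0),z^0_\eps)-\int_0^t\langle\dot\ell,u_\eps\rangle.
\]
\item[(ii)] For all $i\ge1$ one has $\|u^i-u_\eps(t_i)\|_{H^{k+1}}+\|v^i-v_\eps(t_i)\|_{H^{k+1}}\le c\tau$. Moreover,
\[
\|u_\eps-u\|_{C([0,T];H^{k+1})}+\|v_\eps-v\|_{C^1([0,T];H^{k+1})}\le c\eps.
\]
The order $\eps$ is optimal whenever $\tr((\nabla v)^2)\not\equiv0$.
\end{itemize}
The same holds if $\A$ is replaced by any subset containing the initial states and all admissible states that are $C^1$-close to $(\id,\id)$.
\end{theorem}

Condition (L2) is not assumed here. Hence Theorem \ref{thm:reg} covers the hard constraint, as well as the Jones constraint with small enough $\eta_1,\eta_2$.

\section{Time-discretization scheme: Proof of Proposition \ref{prop:ex}}\label{sec:discr}

\subsection{Closure and lower semicontinuity}

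\begin{lemma}\label{lem:lsc}
Fix $\eps$, and let $(y_n,z_n)\in\A$ with $\W_\eps(y_n,z_n)$ bounded. Then a subsequence converges weakly in $W^{1,q}\times W^{1,p_\vi}$ to some $(y,z)\in\A$, and $\W_\eps(y,z)\le\liminf_n\W_\eps(y_n,z_n)$ along it.
\end{lemma}

\begin{proof}
By (E2) and H\"older's inequality, $F_n$ is bounded in $L^{p_\vi}$ and $\nabla y_n=E_nF_n$ is bounded in $L^q$. So a subsequence converges weakly, and $z_n\to z$ uniformly. The linear constraints pass to the limit. So do the conditions $\det\nabla z=1$ and $|z(\Omega)|=|\Omega|$, and the viscous energy is lower semicontinuous \cite{Ball77,CN}.

For the elastic energy we argue as in \cite[Section 5]{CKS}. Let $\omega\subset\subset z(\Omega)$ be a finite union of balls. Since $z$ is a homeomorphism, the stability of the degree gives $\omega\subset z_n(\Omega)$ for large $n$. The maps $y_n\circ z_n^{-1}$ are bounded in $W^{1,p_\el}(\omega)$. For $\varphi\in C_c(\omega)$,
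\[
\int_\omega(y_n\circ z_n^{-1})\,\varphi=\int_\Omega y_n\,\varphi(z_n)\to\int_\Omega y\,\varphi(z)=\int_\omega(y\circ z^{-1})\,\varphi,
\]
so they converge weakly to $y\circ z^{-1}$. Polyconvexity and $p_\el>d$ give $\int_\omega W_\el(E\circ z^{-1})\le\liminf_n\int_\Omega W_\el(E_n)$. It remains to let $\omega$ exhaust $z(\Omega)$. In particular, $E\in L^{p_\el}$.
\end{proof}

For fixed $\eps$, H\"older's inequality bounds the load term by a multiple of $(1+\W_\eps)^{1/q}$. The dissipation term in \eqref{scheme} is convex and lower semicontinuous in $z$, and the previous state is a competitor with finite energy. Hence \eqref{scheme} has a solution, by the direct method.

\subsection{Coercivity}
Set $m(F):=\min\{|F-I|,1\}$.

\begin{lemma}[Coercivity]
For all $E\in\R^{d\times d}$ and $F\in SL(d)$,
\begin{align}
|F-I|^2+|F-I|^{p_\vi}&\le c\big(W_\vi(F)+m(F)^2\big),\label{co1}\\
\dist^2(EF,SO(d))&\le c\big(W_\el(E)+W_\vi(F)+|F-I|^2\big),\label{co2}\\
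|E-I|^2&\le c\big(W_\el(E)+|EF-I|^2+|F-I|^2\big).\label{co3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{co1} is trivial for $|F-I|\le1$, and follows from (E2) otherwise.

Let $a:=\dist(E,SO(d))$ and $b:=|F-I|$. Then $a^2+a^{p_\el}\le cW_\el(E)$ and $\dist(EF,SO(d))\le a+b+ab$. If $\min\{a,b\}\le1$, then $a^2b^2\le a^2+b^2$. Otherwise $a^2b^2\le a^qb^q\le a^{p_\el}+b^{p_\vi}$. Together with \eqref{co1}, this gives \eqref{co2}.

For \eqref{co3}, use $E-I=(EF-F)F^{-1}$ if $b\le1/2$, and $|E-I|\le a+c\le a+cb$ otherwise.
\end{proof}

\subsection{Energy estimate and its consequences}

\begin{lemma}\label{lem:est}
If $\W_\eps(y^0,z^0)+\|v^0_\eps\|_{H^1}\le c$, then every incremental solution satisfies, for all $i$,
\begin{gather}
\W_\eps(y^i,z^i)+\|u^i\|_{H^1}+\|v^i\|_{H^1}+\|e^i\|_2\le c,\qquad\|F^i-I\|_{p_\vi}+\|z^i-\id\|_\infty\le c\eps^{2/p_\vi},\label{est}\\
\|\overline L\|_{L^2(0,T;L^2)}\le c,\qquad\|\nabla\partial_t\hat v-\overline L\|_{L^2(0,T;L^r)}\le c\eps^{2/p_\vi}.\label{est2}
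\end{gather}
\end{lemma}

\begin{proof}
We have $F^i-F^{i-1}=\eps\tau L^iF^{i-1}$. Distinguishing the cases $|F^{i-1}-I|\ge1$ and $|F^{i-1}-I|<1$, we get $m(F^i)\le m(F^{i-1})+c\eps\tau|L^i|$. Hence
\begin{equation}\label{kappa}
m(F^i)\le\eps\kappa\quad\text{for all }i,\qquad\text{where }\kappa:=|\nabla v^0_\eps|+c\int_0^T|\overline L|\,dt.
\end{equation}
Let $\Lambda:=\max_i\W_\eps(y^i,z^i)+\int_0^T\!\int_\Omega\psi(\overline L)$. By \eqref{co1}--\eqref{kappa} and \eqref{rig},
\[
\|u^i\|_{H^1}^2+\|v^i\|_{H^1}^2+\|e^i\|_2^2+\eps^{-2}\|F^i-I\|_{p_\vi}^{p_\vi}\le c(1+\Lambda).
\]
Comparing with the previous state in \eqref{scheme} and summing, we find
\[
\E_\eps(t_n,y^n,z^n)+\int_0^{t_n}\!\!\int_\Omega\psi(\overline L)\le\E_\eps(0,y^0,z^0)-\int_0^{t_n}\langle\dot\ell,\underline u\rangle.
\]
Thus $\Lambda\le c(1+\max_i\|u^i\|_{H^1})\le c(1+\Lambda^{1/2})$, and $\Lambda\le c$. The bound on $z^i-\id$ follows from Morrey's inequality. Finally, $\nabla\partial_t\hat v-\overline L=\overline L(\underline F-I)$, and we apply H\"older's inequality.
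\end{proof}

For fixed $\eps$, the interpolants $\hat z$ are therefore bounded in $L^\infty(0,T;W^{1,p_\vi})\cap H^1(0,T;W^{1,r})$, and $\|\hat z(t)-\overline z(t)\|_{W^{1,r}}\le c\tau^{1/2}$. By the Ascoli theorem, $\overline z(t)$ converges weakly for all $t$ along some sequence $\tau\to0$. Applying Lemma \ref{lem:lsc} at each $t$ completes the proof of Proposition \ref{prop:ex}.

\section{Linearization: Proof of Theorem \ref{thm:lin}}\label{sec:lin}

The plan is to derive approximate Euler-Lagrange equations from \eqref{scheme}, with errors that are small uniformly in $\tau$. These identify the limit. A second comparison argument then gives the convergence of the energy, and from it the strong convergence.

\subsection{A one-sided Taylor inequality}

\begin{lemma}\label{lem:taylor}
Let $(W,\C)$ be $(W_\el,\C_\el)$ or $(W_\vi,\C_\vi)$. There is $\gamma_0>0$ such that, for each $\delta\in(0,1]$ and some $c_\delta$,
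\begin{equation}\label{taylor}
W(GA)-W(A)\le\C(A-I):(G-I)+\gamma\big(\delta\alpha+c_\delta(\alpha^2+W(A)+\gamma)\big).
\end{equation}
Here $\alpha:=|A-I|$ and $\gamma:=|G-I|\le\gamma_0$, we assume $W(A)<\infty$, and $\det G=1$ in the viscous case. For $W_\el$, the same holds with $AG$ in place of $GA$.
\end{lemma}

\begin{proof}
First let $G=I+\gamma N$, where $N$ has rank one, $|N|=1$, and $\tr N=0$ in the viscous case. The function $f(s):=W((I+sN)A)$ is convex by (E1).

If $\alpha+\gamma$ is below a threshold depending on $\delta$, set $\rho:=\delta\alpha+\gamma$. By (L1), with remainder at most $\delta^2|\cdot|^2$,
\[
f(\rho)-f(0)\le\rho\,\C(A-I):NA+c\rho^2+c\delta^2\alpha^2\le\rho\big(\C(A-I):N+c\alpha^2+c\rho\big).
\]
Convexity gives $f(\gamma)-f(0)\le(\gamma/\rho)(f(\rho)-f(0))$. This is \eqref{taylor} with $c\delta$ in place of $\delta$.

If $\alpha+\gamma$ is above the threshold, then $1\le c_\delta(\alpha^2+\gamma)$. By convexity and (L2), $f(\gamma)-f(0)\le(\gamma/\gamma_0)f(\gamma_0)\le c\gamma(1+W(A))$. Since $|\C(A-I):N|\le c(1+\alpha^2)$, inequality \eqref{taylor} follows again.

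Now take a basis $N_1,\dots,N_n$ of $\R^{d\times d}$, or of the traceless matrices, made of unit matrices of rank one. In the traceless case one can normalize $\be_i\otimes\be_j$, $i\ne j$, and $(\be_i+\be_d)\otimes(\be_i-\be_d)$, $i<d$. By the inverse function theorem, after reducing $\gamma_0$, each $G$ can be written as
\[
G=(I+s_nN_n)\cdots(I+s_1N_1),\qquad|s_j|\le c\gamma,\qquad\sum_js_jN_j=G-I+O(\gamma^2).
\]
The matrices $A_0:=A$ and $A_j:=(I+s_jN_j)A_{j-1}$ satisfy $|A_j-A|\le c\gamma(1+\alpha)$. They also satisfy $W(A_j)\le c(W(A)+\alpha^2+\gamma^2)$, by (L1) for small $\alpha$ and by (L2) otherwise. Apply the rank-one case to each factor, sum, and rename $\delta$. The proof for $AG$ is the same.
\end{proof}

\subsection{$\Gamma$-$\liminf$ inequality}

\begin{lemma}\label{lem:gamma}
Let $(y_\eps,z_\eps)\in\A$ be a sequence of states with $\W_\eps(y_\eps,z_\eps)\le c$, and with $u_\eps\weak u_*$ and $v_\eps\weak v_*$ in $H^1$.
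\begin{itemize}
\item[(a)] One has $\Div v_*=0$, $e_\eps\weak e_*:=\nabla(u_*-v_*)$ in $L^2$, and $\liminf\W_\eps(y_\eps,z_\eps)\ge\W_0(u_*,v_*)$. The last inequality holds for the elastic and the viscous energy separately.
\item[(b)] If $\W_\eps(y_\eps,z_\eps)\to\W_0(u_*,v_*)$, then the functions $\eps^{-2}\mathsf W(\nabla y_\eps,F_\eps)$ are equiintegrable. If moreover $v_\eps\to v_*$ in $H^1$, then $u_\eps\to u_*$ in $H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cof}, $|\Div v_\eps|\le c\eps|\nabla v_\eps|^2$. By \eqref{co3}, $e_\eps$ is bounded in $L^2$, and
\begin{equation}\label{eid}
\nabla u_\eps-\nabla v_\eps=e_\eps+\eps e_\eps\nabla v_\eps.
\end{equation}
This gives the first two claims.

Let $B_\eps$ be any sets with $|B_\eps|\to0$. Let $\chi_\eps$ be the indicator function of
\[
\Omega_\eps:=\{|e_\eps|+|\nabla v_\eps|+|\nabla u_\eps|+|\nabla u_*|\le\eps^{-1/4}\}\setminus B_\eps.
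\]
Then $|\Omega\setminus\Omega_\eps|\to0$, so $\chi_\eps e_\eps\weak e_*$ and $\chi_\eps\nabla v_\eps\weak\nabla v_*$ in $L^2$. By (L1),
\[
\frac1{\eps^2}\int_{\Omega_\eps}W_\el(E_\eps)=\int_\Omega Q_\el(\chi_\eps e_\eps)+o(1),\qquad\frac1{\eps^2}\int_{\Omega_\eps}W_\vi(F_\eps)=\int_\Omega Q_\vi(\chi_\eps\nabla v_\eps)+o(1).
\]
Since both quadratic forms are nonnegative, (a) follows.

If the energies converge, the energy in $\Omega\setminus\Omega_\eps\supset B_\eps$ must tend to zero. As the sets $B_\eps$ are arbitrary, this is equiintegrability. We also get $\int_\Omega Q_\el(\chi_\eps e_\eps-e_*)\to0$, so $(\chi_\eps e_\eps-e_*)^\sym\to0$ in $L^2$.

Suppose that $v_\eps\to v_*$, and set $D_\eps:=\eps^{-1}\dist(I+\eps\nabla(u_\eps-u_*),SO(d))$. By \eqref{distsym} and \eqref{eid} in the first line, and by \eqref{co2} in the second,
\begin{align*}
D_\eps&\le|(e_\eps-e_*)^\sym|+|\nabla v_\eps-\nabla v_*|+c\eps^{1/2}&&\text{in }\Omega_\eps,\\
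D_\eps^2&\le c\big(\eps^{-2}\mathsf W(\nabla y_\eps,F_\eps)+|\nabla v_\eps|^2+|\nabla u_*|^2\big)&&\text{in }\Omega\setminus\Omega_\eps.
\end{align*}
Thus $D_\eps\to0$ in $L^2$. Now apply \eqref{rig} to $\eps(u_\eps-u_*)$.
\end{proof}

\subsection{Approximate Euler-Lagrange equations}
Let $(y,z)\in\A$ satisfy the bounds \eqref{est}, and let $|h|\le1$. For $\phi\in\mathcal T_0$ with flow $\Phi_s$, and for $\zeta\in\mathcal T_D$, define
\[
z_h:=\Phi_{\eps h}\circ z-\frac1{|\Omega|}\int_\Omega\Phi_{\eps h}\circ z,\qquad y_h:=y+\eps h\,\zeta\circ y.
\]
Since $z$ is uniformly close to $\id$, for small $\eps$ the diffeomorphism $\Phi_{\eps h}$ preserves volume near $z(\overline\Omega)$. Hence $(y,z_h)\in\A$. Also $(y_h,z)\in\A$, because $\zeta\circ y=\zeta=0$ on $\Gamma_D$.

The strains of $(y,z_h)$ are $GF$ and $EG^{-1}$, where $G:=\nabla\Phi_{\eps h}(z)$. Uniformly in $\Omega$,
\begin{equation}\label{G}
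G^{\pm1}=I\pm\eps h\big(\nabla\phi+O(\eps^{2/p_\vi})\big).
\end{equation}
The elastic strain of $(y_h,z)$ is $(I+\eps h\nabla\zeta(y))E$. Moreover, $\|\nabla\zeta(y)-\nabla\zeta\|_2+\|\zeta\circ y-\zeta\|_{H^1}\le c\eps$.

We divide \eqref{taylor} by $\eps^2$ and integrate. By \eqref{est}, we obtain
\begin{align}
\W_\eps(y,z_h)-\W_\eps(y,z)&\le h\int_\Omega\Sigma:\nabla\phi+|h|\,\omega(\eps,|h|),\label{var1}\\
\W_\eps(y_h,z)-\W_\eps(y,z)&\le h\int_\Omega\C_\el e:\nabla\zeta+|h|\,\omega(\eps,|h|),\label{var2}
\end{align}
where $\omega(\eps,s):=\inf_{\delta}\big(c\delta+c_\delta(\eps^{2/p_\vi}+s)\big)$. The constants depend only on the test field and on the bounds in \eqref{est}. Note that $\omega(\eps,s)\to0$ as $(\eps,s)\to0$.

Use $(y^i_h,z^i)$ as a competitor in \eqref{scheme}, divide by $|h|$, and let $h\to0^\pm$. For all $i\ge1$ this gives
\begin{equation}\label{EL1}
\Big|\int_\Omega\C_\el e^i:\nabla\zeta-\langle\ell(t_i),\zeta\rangle\Big|\le o(1).
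\end{equation}
Here and in \eqref{EL2}, $o(1)\to0$ as $\eps\to0$, uniformly in $i$ and $\tau$.

Next use the competitor $(y^i,z^i_h)$. It leaves the load term unchanged, and it replaces $L^i$ by $L^i+(\eps\tau)^{-1}(G-I)(I+\eps\tau L^i)$. The derivative of the dissipation term at $h=0$ is thus
\[
\int_\Omega\D L^i:\nabla\phi(z^i)(I+\eps\tau L^i).
\]
Together with \eqref{var1}, this yields
\begin{equation}\label{EL2}
\Big|\int_\Omega(\D L^i+\Sigma^i):\nabla\phi\Big|\le o(1)\big(1+\|L^i\|_2^2\big).
\end{equation}

\subsection{Identification of the limit}
Take any sequence $(\eps,\tau)\to0$ and any incremental solutions. By Lemma \ref{lem:est} and the Ascoli theorem, along a subsequence there is $v\in H^1(0,T;H^1_\sharp)$ with $v(0)=v^0$ such that
\[
\overline L\weak\nabla\dot v\ \text{ in }L^2((0,T)\times\Omega),\qquad\overline v(t_\eps)\weak v(t)\ \text{ in }H^1
\]
whenever $t_\eps\in(0,T]$ and $t_\eps\to t\in[0,T]$.

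By Lemma \ref{lem:gamma}(a), $v(t)\in\mathcal V$. By the same lemma, \eqref{EL1}, and the density of $\mathcal T_D$, every weak cluster point of $\overline u(t_\eps)$ solves \eqref{lin1} at time $t$. That problem has a unique solution $u(t)$. Hence
\[
\overline u(t_\eps)\weak u(t)\ \text{ in }H^1,\qquad\overline\Sigma(t_\eps)\weak\Sigma(t):=\C_\vi\nabla v(t)-\C_\el\nabla(u(t)-v(t))\ \text{ in }L^2.
\]
Integrating \eqref{EL2} in time and using \eqref{est2}, we get
\[
\int_0^t\!\!\int_\Omega(\D\nabla\dot v+\Sigma):\nabla\phi=0\qquad\text{for all }t\in[0,T]\text{ and }\phi\in\mathcal T_0.
\]
By density, \eqref{lin2} holds. So $(u,v)$ is the solution of the linear system, and the whole sequence converges. This proves (i) for incremental solutions.

\subsection{Convergence of the energy}
From now on the data are well prepared.

The problems \eqref{scheme} do not involve $y^0_\eps$. We may therefore replace it by $\tilde y^0_\eps:=y^0_\eps+\eps\,\zeta\circ y^0_\eps$, for any $\zeta\in\mathcal T_D$. We claim that
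\begin{equation}\label{recov}
\E_\eps(0,\tilde y^0_\eps,z^0_\eps)\to\E_0(0,u^0+\zeta,v^0).
\end{equation}
Indeed, $u^0_\eps\to u^0$ in $H^1$ by Lemma \ref{lem:gamma}(b). So $\tilde e^0_\eps\to\nabla(u^0+\zeta-v^0)$ in measure. By \eqref{taylor} with $\delta=1$,
\[
\eps^{-2}W_\el(\tilde E^0_\eps)\le c\big(\eps^{-2}W_\el(E^0_\eps)+1+|e^0_\eps|+\eps|e^0_\eps|^2\big),
\]
and the right-hand side is equiintegrable. Vitali's theorem and (L1) give the convergence of the elastic energy. The viscous energy converges by Lemma \ref{lem:gamma}(a), and the load term converges too. This proves \eqref{recov}.

Let $\phi:[0,T]\to\mathcal T_0$ be a step function. At step $i$ of \eqref{scheme}, we use as a competitor the \emph{previous} state, moved by the flow of $\phi^i:=\phi(t_i)$. That is, we take $(y^{i-1},z^{i-1}_h)$ with $h=\tau$. By \eqref{G}, its rate is $(G-I)/(\eps\tau)=\nabla\phi^i+o(1)$. Hence \eqref{var1} gives
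\[
\E_\eps(t_i,y^i,z^i)+\tau\int_\Omega\psi(L^i)\le\E_\eps(t_i,y^{i-1},z^{i-1})+\tau\int_\Omega\big(\Sigma^{i-1}:\nabla\phi^i+\psi(\nabla\phi^i)\big)+\tau\,o(1),
\]
where $o(1)\to0$ as $(\eps,\tau)\to0$, uniformly in $i$.

Let $t_\eps\to t$ as above, and let $\overline t_\eps$ be the first node not smaller than $t_\eps$. Sum up to this node and pass to the limit. Using \eqref{recov}, and then \eqref{lin2} to eliminate $\Sigma$, we get
\begin{align*}
&\limsup\Big(\E_\eps(\overline t_\eps,\overline y(t_\eps),\overline z(t_\eps))+\int_0^{\overline t_\eps}\!\!\int_\Omega\psi(\overline L)\Big)\\
&\qquad\le\E_0(0,u^0+\zeta,v^0)-\int_0^t\langle\dot\ell,u\rangle+\int_0^t\!\!\int_\Omega\big(\psi(\nabla\phi)-\D\nabla\dot v:\nabla\phi\big).
\end{align*}
Now let $u^0+\zeta\to u(0)$ in $H^1$ and $\nabla\phi\to\nabla\dot v$ in $L^2((0,T)\times\Omega)$. The last term tends to $-\int_0^t\!\int_\Omega\psi(\nabla\dot v)$. By \eqref{linen}, the right-hand side tends to
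\[
\E_0(t,u(t),v(t))+\int_0^t\!\!\int_\Omega\psi(\nabla\dot v).
\]
The load term converges, and the stored energy and the dissipation each satisfy a $\liminf$ inequality. So both converge. Taking $t_\eps=T$ for the dissipation, we obtain
\begin{equation}\label{enconv}
\W_\eps(\overline y(t_\eps),\overline z(t_\eps))\to\W_0(u(t),v(t)),\qquad\overline L\to\nabla\dot v\ \text{ in }L^2((0,T)\times\Omega).
\end{equation}

\subsection{Strong convergence and conclusion}
By \eqref{enconv} and \eqref{est2}, $\hat v\to v$ in $H^1(0,T;W^{1,r})$. In particular, $\nabla\overline v(t_\eps)\to\nabla v(t)$ in measure. Moreover, the function $\kappa$ from \eqref{kappa} converges in $L^2$. By \eqref{co1},
\[
|\nabla\overline v(t_\eps)|^2\le c\big(\eps^{-2}W_\vi(\overline F(t_\eps))+\kappa^2\big),
\]
and the right-hand side is equiintegrable by Lemma \ref{lem:gamma}(b). Thus $\overline v(t_\eps)\to v(t)$ in $H^1$. The same lemma then gives $\overline u(t_\eps)\to u(t)$ in $H^1$. The times $t_\eps$ are arbitrary and $u,v$ are continuous, so the convergence is uniform on $(0,T]$. This proves (ii) for incremental solutions.

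Finally, consider limit trajectories. Fix $t\in(0,T]$. For each $\eps$, compact embedding provides an incremental solution with $\tau\le\eps$ such that $(\overline u(t),\overline v(t))$ is within distance $\eps$ of $(u_\eps(t),v_\eps(t))$ in $L^2$. With the uniform $H^1$ bound, this gives (i). For (ii), given $\eta>0$, we have shown that the errors of all incremental solutions are at most $\eta$ once $\eps$ and $\tau$ are small. Let $\tau\to0$ and use the weak lower semicontinuity of the norms. \qed

\section{Hard constraints: Proof of Theorem \ref{thm:cex}}\label{sec:cex}

We build a polyconvex set $K$, part of which contains no nonconstant absolutely continuous path. A viscous strain that starts in this part cannot move. The initial datum takes such values in a thin layer along $\Gamma$.

\subsection{A volume-preserving boundary layer}
Fix a small $a>0$, and let $\mathbb H:=\{x\in\R^2:x_2\le0\}$. On $\{\xi\in\R^2:\xi_2\le1\}$, consider the harmonic function $f(\xi):=a\exp(\xi_2)\cos\xi_1$. Its Hessian is
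\[
M(\xi)=a\exp(\xi_2)\begin{pmatrix}-\cos\xi_1&-\sin\xi_1\\-\sin\xi_1&\cos\xi_1\end{pmatrix}.
\]
By contraction, for $x\in\mathbb H$ the equation $x=\xi-\nabla f(\xi)$ has a unique solution $\xi(x)$. It is smooth and commutes with translation by $2\pi\be_1$. Set $Y(x):=\xi(x)+\nabla f(\xi(x))$. Then
\[
P(x):=\nabla Y(x)=(I+M)(I-M)^{-1},\qquad M=M(\xi(x)),
\]
and $\det P=1$ because $M$ is traceless.

For two such matrices, $P-\tilde P=2(I-M)^{-1}(M-\tilde M)(I-\tilde M)^{-1}$. Since $M-\tilde M$ is symmetric and traceless, $\det(M-\tilde M)=-\frac12|M-\tilde M|^2$. Hence
\begin{equation}\label{ell}
-\det(P-\tilde P)\ge c|P-\tilde P|^2.
\end{equation}
This also holds for $\tilde P=I$, which corresponds to $\tilde M=0$. Note that $P(x)$ determines $M=(P-I)(P+I)^{-1}$. It therefore determines $\xi$ and $x$ modulo $2\pi\be_1$, through a locally smooth map.

Let $\beta\in C^1(\R)$ be $2\pi$-periodic with $\beta'$ nowhere differentiable. Then $\beta'$ has infinite variation on every interval. For $x=(X_1,X_2)\in\mathbb H$, set
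\[
b(x):=a\exp(x_2)\big(\beta(x_1)+\beta(x_2)\big),\qquad Z(X):=\big(Y(x),\,X_3+b(x),\,X_4,\dots,X_d\big).
\]
The gradient $J(x):=\nabla Z(X)$ is continuous, $2\pi$-periodic in $x_1$, and belongs to $SL(d)$. It satisfies $|J(x)-I|\le ca\exp(x_2)$. So the set $\mathcal S_1:=J(\mathbb H)\cup\{I\}$ is compact.

\subsection{The constraint set}
Let $A'$ denote the upper left $2\times2$ block of $A\in\R^{d\times d}$. Set $\mathcal Q(A):=-\det A'$ and $\mu(A):=|A'-I|$. By \eqref{ell} and periodicity,
\begin{equation}\label{Qpos}
\mathcal Q(A-\tilde A)>0\quad\text{and}\quad\mathcal Q(A-I)\ge c\mu(A)^2\qquad\text{for all }A,\tilde A\in\mathcal S_1\text{ with }A\ne\tilde A.
\end{equation}
Fix $\theta>0$ such that $\mu(J(x))>\theta$ whenever $-1\le x_2\le0$. For $\rho\in(0,a)$, define
\[
\mathcal S_0:=\{A\in SL(d):|A-I|\le\rho\},\qquad K:=\big\{B:\mathcal M(B)\in\operatorname{conv}\mathcal M(\mathcal S_0\cup\mathcal S_1)\big\}.
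\]
The set $K$ is a compact subset of $SL(d)$. It contains $\mathcal S_0\cup\mathcal S_1$ and lies within distance $ca$ of $I$. The density $W_\vi$ of Theorem \ref{thm:cex} is polyconvex, and it satisfies (E2) and (L1).

\begin{lemma}\label{lem:thin}
If $\rho$ is small enough, then $K\cap\{\mu>\theta\}\subset\mathcal S_1$.
\end{lemma}

\begin{proof}
Let $B\in K$ with $\mu(B)>\theta$. There is a probability measure $\nu$ on $\mathcal S_0\cup\mathcal S_1$ with $\int\mathcal M\,d\nu=\mathcal M(B)$. The quadratic form $\mathcal Q$ is a minor, up to sign. Therefore
\[
\iint\mathcal Q(A-\tilde A)\,d\nu(A)\,d\nu(\tilde A)=2\int\mathcal Q\,d\nu-2\mathcal Q(B)=0.
\]
Let $\nu_1$ be the restriction of $\nu$ to $\mathcal S_1$, and let $\lambda_0:=1-\nu(\mathcal S_1)$.

If $A\in\mathcal S_1$ and $\tilde A\in\mathcal S_0$, then \eqref{Qpos} and Young's inequality give $\mathcal Q(A-\tilde A)\ge c_1\mu(A)^2-c\rho^2$, with $c_1>0$. If $A,\tilde A\in\mathcal S_0$, then $\mathcal Q(A-\tilde A)\ge-c\rho^2$. By Jensen's inequality, $\theta^2<\mu(B)^2\le\int\mu^2\,d\nu_1+\rho^2$. Altogether,
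\[
0\ge\iint\mathcal Q(A-\tilde A)\,d\nu_1\,d\nu_1+\lambda_0\big(2c_1\theta^2-c\rho^2\big),
\]
where $c_1$ and $c$ do not depend on $\rho$. For small $\rho$, both terms are nonnegative, so both vanish. Hence $\lambda_0=0$, and $\nu$ is a Dirac mass by \eqref{Qpos}. Thus $B\in\mathcal S_1$.
\end{proof}

We fix such a $\rho$ from now on.

\begin{lemma}\label{lem:frozen}
Let $B:[0,T]\to K$ be absolutely continuous, with $B(0)=J(x^0)$ and $-1\le x^0_2\le0$. Then $B$ is constant.
\end{lemma}

\begin{proof}
Consider the maximal interval containing $0$ on which $\mu(B(t))>\theta$. On it, $B(t)=J(x(t))$ by Lemma \ref{lem:thin}. The block $B(t)'$ determines $x(t)$ smoothly, up to periods, so we can choose $x(\cdot)$ locally absolutely continuous. The entries
\[
B_{31}=a\exp(x_2)\beta'(x_1),\qquad B_{32}=a\exp(x_2)\big(\beta(x_1)+\beta(x_2)+\beta'(x_2)\big)
\]
are absolutely continuous in $t$. Hence $\beta'(x_1(\cdot))$ and $\beta'(x_2(\cdot))$ have locally finite variation. If $x_j(\cdot)$ were not constant, it would sweep an interval, on which $\beta'$ has infinite variation. So $B$ is constant on the maximal interval. By continuity, that interval is $[0,T]$.
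\end{proof}

\subsection{Conclusion}
Let $\lambda:=\eps^3$ and $y^0_\eps:=\id$. Let $z^0_\eps(X)$ be $\lambda Z\big((X-\frac12\be_2)/\lambda\big)$ minus its mean. For small $a$ this map is bi-Lipschitz on $\Omega$, so the initial state is admissible. Moreover, $\nabla z^0_\eps\in K$ and $\|\nabla z^0_\eps-I\|_2^2\le c\lambda$. By (L1), and again for small $a$,
\[
\|v^0_\eps\|_{H^1}^2+\W_\eps(y^0_\eps,z^0_\eps)\le c\eps.
\]
So the data are well prepared, with $u^0=v^0=0$.

Take any limit trajectory, for any load. By Proposition \ref{prop:ex}, $F_\eps\in H^1(0,T;L^r)$, and for each $t$ we have $F_\eps(t)\in K$ almost everywhere. Thus, for a suitable representative and almost every $X$, the path $t\mapsto F_\eps(t,X)$ is absolutely continuous. It lies in $K$ at rational times, and hence at all times. By Lemma \ref{lem:frozen}, it is constant if $X_2>\frac12-\lambda$. Therefore $v_\eps(t)-v^0_\eps$ is constant in this layer, and so on $\Gamma$. Every weak $H^1$ cluster point of $v_\eps(t)$ is then constant on $\Gamma$.

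It remains to choose the load. Let the traceless matrix $A(t)$ solve
\[
\dot A+A=\dev\sigma,\qquad\sigma:=\C_\el(t\,\be_1\otimes\be_3-A),\qquad A(0)=0.
\]
Let $\langle\ell(t),\phi\rangle:=\int_{\partial\Omega\setminus\Gamma_D}\sigma(t)n\cdot\phi$, where $n$ is the outer normal. Then
\[
u=t\big(X_3+\tfrac12\big)\be_1,\qquad v=A(t)X
\]
solve \eqref{lin1}--\eqref{lin2}. Here the flow rule even holds pointwise, so the example does not depend on which form of it is used. We have
\[
\partial_3v_1=A_{13}(t)=t^2Q_\el(\be_1\otimes\be_3)+O(t^3),
\]
which is positive for small $t>0$. Since $\be_3$ is tangent to $\Gamma$, the map $v(t)$ is not constant there. \qed

\section{Regular data: Proof of Theorem \ref{thm:reg}}\label{sec:reg}

We solve the Euler-Lagrange system of \eqref{scheme} by the implicit function theorem, and then show that this solution is the only minimizer. Near $I$ we extend $W_\vi$ off $SL(d)$ as $W_\vi(F/(\det F)^{1/d})$. Then $\mathsf W$ is smooth near $(I,I)$, with
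\[
\mathsf W(I+A,I+B)=Q_\el(A-B)+Q_\vi(B)+O(|A|^3+|B|^3).
\]

\subsection{The Euler-Lagrange system}
For $S$ and $g$ in $H^k$, consider the linear problems
\begin{align*}
&U\in H^1_D:&&\int_\Omega(\C_\el\nabla U-S):\nabla\phi=0\quad\forall\phi\in H^1_D,\\
&(w,\pi)\in H^1_\sharp\times L^2:&&\int_\Omega(\D\nabla w-\pi I-S):\nabla\phi=0\quad\forall\phi\in H^1,\qquad\Div w=g.
\end{align*}
They are well posed, by Korn's inequality and by the surjectivity of $\Div:H^1_\sharp\to L^2$. We use the standard regularity result that, under (R1), the solution operators $U=\mathcal R_1S$ and $(w,\pi)=\mathcal R_2(S,g)$ are bounded from $H^k$ into $H^{k+1}$ and into $H^{k+1}\times H^k$, respectively \cite{ADN,GM}. Tangential derivatives are estimated by difference quotients, and normal derivatives are recovered from the equations. We also use that composition with a smooth function is a smooth map on small balls of the algebra $H^k$ \cite{Valent}.

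The parameters are $\tau\in\R$, $V\in H^{k+1}\cap H^1_\sharp$, and $S\in H^k$. The unknowns are $U\in H^{k+1}\cap H^1_D$, $w\in H^{k+1}\cap H^1_\sharp$, and $\pi\in H^k$. With $P:=I+\nabla U$, $F_o:=I+\nabla V$, and $F:=F_o+\tau\nabla w$, consider the system
\begin{align}
&\int_\Omega\big(\partial_P\mathsf W(P,F)-S\big):\nabla\phi=0&&\forall\phi\in H^1_D,\label{s1}\\
&\int_\Omega\big(\D(\nabla wF_o^{-1})F_o^{-\top}+\partial_F\mathsf W(P,F)-\pi\cof F\big):\nabla\phi=0&&\forall\phi\in H^1,\label{s2}\\
&\int_0^1\cof(F_o+s\tau\nabla w):\nabla w\,ds=0.\label{s3}
\end{align}
For $\tau\ne0$, equation \eqref{s3} says that $\det F=\det F_o$.

Apply $\mathcal R_1$ to the bracket in \eqref{s1}. Apply $\mathcal R_2$ to the pair formed by the bracket in \eqref{s2} and the left-hand side of \eqref{s3}. The system holds if and only if both results vanish. This defines a smooth map, whose derivative in the unknowns at the origin is
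\[
(U,w,\pi)\mapsto\big(U,\ (w,\pi)-\mathcal R_2(\C_\el\nabla U,0)\big).
\]
It is invertible. Hence the system has a smooth local solution map $(U,w,\pi)=\Theta(\tau,V,S)$, with components $\Theta_U,\Theta_w,\Theta_\pi$, and $\Theta(\tau,0,0)=0$.

Let $\Theta'$ be the derivative of $\Theta$ in $(V,S)$ at the origin, and write $\varrho:=\|V\|_{H^{k+1}}+\|S\|_{H^k}$. Near the origin, $\Theta$ is Lipschitz and
\begin{equation}\label{Theta}
\|\Theta(\tau,V,S)-\Theta(0,V,S)\|\le c|\tau|\varrho,\qquad\|\Theta(0,V,S)-\Theta'(V,S)\|\le c\varrho^2.
\end{equation}
Linearizing \eqref{s1}--\eqref{s3} shows that the solution of \eqref{lin1}--\eqref{lin2} is given by $\dot v=\Theta'_w(v,S(t))$ and $u=\Theta'_U(v,S(t))$.

Starting from $V^0=V(0)=\eps v^0_\eps$, define
\begin{align*}
(U^i,w^i,\pi^i)&:=\Theta(\tau,V^{i-1},\eps S(t_i)),&V^i&:=V^{i-1}+\tau w^i,\\
(U,w,\pi)(t)&:=\Theta(0,V(t),\eps S(t)),&\dot V(t)&=w(t).
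\end{align*}
For small $\eps$ and $\tau$, Gronwall's lemma shows that both evolutions exist on $[0,T]$, with all norms at most $c\eps$. The first is a one-step method for the second. By \eqref{Theta}, the Lipschitz continuity of $S$, and Gronwall's lemma again,
\begin{equation}\label{err}
\|U^i-U(t_i)\|+\|V^i-V(t_i)\|\le c\eps\tau,\qquad\|U-\eps u\|+\|V-\eps v\|+\|\dot V-\eps\dot v\|\le c\eps^2,
\end{equation}
in the norm of $H^{k+1}$, uniformly in time.

By \eqref{s3}, the maps $\id+V^i$ and $\id+V(t)$ have determinant one. They are $C^1$-close to $\id$, and hence injective. So $(\id+U^i,\id+V^i)$ and $(\id+U(t),\id+V(t))$ are admissible states. The latter solves \eqref{nl1}--\eqref{nl2}.

\subsection{Global minimality}
Let $(P_*,F_*)$ be within distance $c\eps$ of $(I,I)$. For $F_*+B\in SL(d)$, set
\[
R(A,B):=\mathsf W(P_*+A,F_*+B)-\mathsf W(P_*,F_*)-\partial_P\mathsf W(P_*,F_*):A-\partial_F\mathsf W(P_*,F_*):B.
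\]
We claim that, for some $c_0>0$ and all small $\eps$,
\begin{equation}\label{breg}
R(A,B)\ge c_0\dist^2(I+A,SO(d))-c\sqrt\eps\,|A|^2-c|B|^2.
\end{equation}

If $|A|+|B|\le\sqrt\eps$, Taylor's formula gives $R\ge Q_\el(A-B)-c\sqrt\eps(|A|^2+|B|^2)$. The claim then follows from the bound $Q_\el(A)\ge c|A^\sym|^2$ and \eqref{distsym}.

If $|A|+|B|>\sqrt\eps$, we use \eqref{co2}, together with $\mathsf W(P_*,F_*)\le c\eps^2$ and $|{\rm D}\mathsf W(P_*,F_*)|\le c\eps$. We get
\[
R\ge c_0\dist^2(I+A,SO(d))-c|B|^2-c\eps^2-c\eps(|A|+|B|).
\]
The last two terms are bounded in absolute value by $c\sqrt\eps(|A|^2+|B|^2)$. This proves \eqref{breg}.

Assume by induction that $z^{i-1}=\id+V^{i-1}$. Set $y_*:=\id+U^i$ and $z_*:=\id+V^i$, with gradients $P_*$ and $F_*$. Let $\mathcal J$ be $\eps^2$ times the functional in \eqref{scheme}. For a competitor $(y,z)$ of finite energy, put $A:=\nabla(y-y_*)$ and $B:=\nabla(z-z_*)$. Testing \eqref{s1} with $y-y_*$ and \eqref{s2} with $z-z_*$, we find
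\[
\mathcal J(y,z)-\mathcal J(y_*,z_*)=\int_\Omega R(A,B)+\frac1\tau\psi\big(B(F^{i-1})^{-1}\big)+\pi^i\cof F_*:B.
\]
By \eqref{breg}, \eqref{rig}, and \eqref{cof}, there is $c_1>0$ such that the right-hand side is at least
\[
(c_1-c\sqrt\eps)\|A\|_2^2+\Big(\frac{c_1}\tau-c\Big)\|B\|_2^2.
\]
For small $\eps$ and $\tau$, the state $(y_*,z_*)$ is therefore the only minimizer in $\A$. It is then also the only minimizer in any subset of $\A$ that contains it.

\subsection{Conclusion}
We have shown that the incremental solution is $(\id+U^i,\id+V^i)$. By \eqref{err}, the only limit trajectory is $(\id+U,\id+V)$ for $t>0$, and the estimates in (ii) hold.

The minimality of $y_\eps(t)$ follows from \eqref{nl1}, \eqref{rig}, and \eqref{breg} with $B=0$. The energy equality follows by testing \eqref{nl1} with $\dot y_\eps$ and \eqref{nl2} with $\dot z_\eps$. The pressure term vanishes by \eqref{s3}.

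Finally, expanding $\det(I+\eps\nabla v_\eps)=1$ and using $\Div v=0$, we obtain
\[
\Div(v_\eps-v)=\frac\eps2\tr\big((\nabla v)^2\big)+O(\eps^2).
\]
Hence $\sup_t\|v_\eps(t)-v(t)\|_{H^1}\ge c\eps$ for small $\eps$, unless $\tr((\nabla v)^2)\equiv0$. \qed

\end{document}
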